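\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{Setting}[equation]{Setting}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{noTitle}[equation]{}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\id}{Id}
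\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Classification of semi-free Hamiltonian $S^1$-manifolds]{On the smooth and the symplectic classification of semi-free Hamiltonian $S^1$-manifolds of dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of whether a semi-free Hamiltonian circle action on a compact, simply-connected six-manifold is determined by its fixed points and its equivariant cohomology. In the smooth category the answer is positive: apart from the smooth topology of four-dimensional fixed components, the equivariant cohomology algebra is a complete invariant. In the symplectic category the answer is negative, and there is no effective classification. For every finitely presented group we construct a rational projective threefold with semi-free Hamiltonian circle actions indexed by the words in the generators. The actions have the same fixed point data, local data and equivariant diffeomorphism type, but two of them are isomorphic exactly when the words are equal in the group. We tell them apart by a new invariant, defined by cross-ratios on $J$-holomorphic spheres in a reduced space.
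\end{abstract}

\maketitle

\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $S^1=\R/\Z$ act effectively on a symplectic manifold $(M,\omega)$, with generating vector field $\xi$. A function $\mu$ with $d\mu=-\omega(\xi,\cdot)$ is a \textbf{momentum map}, and it makes $(M,\omega,\mu)$ a \textbf{Hamiltonian $S^1$-manifold}. We call the action \textbf{semi-free} if it is free off its fixed point set. A \textbf{$\mu$-$S^1$-diffeomorphism} is an equivariant diffeomorphism that pulls one momentum map back to the other. If it is also symplectic, it is an \textbf{isomorphism}. We write $M_t=\mu^{-1}(t)/S^1$ for the reduced spaces.

Compact symplectic toric manifolds are classified by polytopes \cite{De88}, and compact Hamiltonian $S^1$-manifolds of dimension four by labelled graphs \cite{Ka99}. Both invariants are read off from the fixed points. In dimension four, moreover, the equivariant cohomology determines the equivariant diffeomorphism type \cite{HKT24}. Semi-free circle actions in dimension six are the first case in which the reduced spaces have dimension four. It is a basic problem whether they can be classified in a similar way, symplectically or smoothly.

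Gonz\'alez \cite{Go11} proposed two invariants. The \textbf{fixed point data} record each critical reduced space, with the fixed components inside it and an Euler class. The \textbf{local data} record neighborhoods of the critical levels, the regions between these levels, and how each neighborhood is attached to each adjacent region. (See \cite[Definition 1.5 and Appendix A]{KW25a}.) Kessler and Wardenski showed that neither invariant is complete. They recovered a uniqueness theorem when the reduced spaces are rational surfaces that satisfy a rigidity assumption and the non-extremal fixed surfaces lie on one level \cite[Theorem 1.10]{KW25a}.

The two manifolds in their counterexample differ in the homology classes of their fixed spheres, which suggests that the missing invariant is equivariant cohomology. This is confirmed in \cite[Theorem 1.5]{KW25b} if the reduced spaces are rigid rational surfaces, the fixed components are simply-connected, and the non-extremal fixed spheres are exceptional. The same theorem produces an equivariant homeomorphism if the fixed components are simply-connected and the complement of each non-extremal fixed sphere in its reduced space has cyclic fundamental group.

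In this paper we treat the symplectic and the smooth problem without such assumptions, and we find opposite answers. We begin with the symplectic one.

\begin{definition}\label{def:indist}
Two compact Hamiltonian $S^1$-manifolds $(M^i,\omega^i,\mu_i)$, $i=1,2$, are \textbf{indistinguishable} if they have the same critical values $\lambda_0<\dots<\lambda_k$ and
\begin{itemize}
\item[(a)] the preimages of $(\lambda_{j-1},\lambda_{j+1})$ in $M^1$ and in $M^2$ are isomorphic for each $0\leq j\leq k$, where $\lambda_{-1}=-\infty$ and $\lambda_{k+1}=\infty$;
\item[(b)] there is a $\mu$-$S^1$-diffeomorphism $M^1\to M^2$ that is symplectic near every critical level and pulls $[\omega^2]$ back to $[\omega^1]$.
\end{itemize}
\end{definition}

By (a), indistinguishable manifolds have the same fixed point data and the same local data. By (b), they satisfy the hypothesis of \cite{KW25b} on equivariant cohomology. In dimension four, (b) alone gives an isomorphism \cite[Proposition 4.11]{Ka99}, and the same principle underlies the classification theory of torus actions of complexity one \cite{KT01}.

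\begin{theorem}\label{thm:main}
Let $G=\langle y_1,\dots,y_k\mid R_1,\dots,R_m\rangle$ be a finitely presented group. There are a smooth rational projective threefold $M$, a K\"ahler form $\Omega$ on $M$, and, for each word $w$ in the $y_i^{\pm1}$, a semi-free Hamiltonian circle action $\sigma_w$ on $(M,\Omega)$, such that the following hold.
\begin{enumerate}
\item Any two of the actions are indistinguishable.
\item The fixed point set of $\sigma_w$ consists of two copies of a rational surface, which are the extrema, and of eight spheres, which lie on two levels. The action does not extend to an effective symplectic action of a larger torus.
\item The actions $\sigma_w$ and $\sigma_{w'}$ are isomorphic if and only if $w=w'$ in $G$. If $w\neq w'$ in $G$, then their images are not conjugate in $\Symp(M,\Omega)$.
\end{enumerate}
\end{theorem}

The momentum map of $\sigma_w$ is given by an explicit formula in $w$, one fixed function and three fixed symplectomorphisms; see \eqref{eq:vw} and \eqref{eq:muv}. Taking for $G$ a group with unsolvable word problem, we get the following.

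\begin{corollary}\label{cor:undecidable}
There is a compact, simply-connected symplectic six-manifold with a family $\{\sigma_w\}$ of indistinguishable semi-free Hamiltonian circle actions, as above, for which no algorithm decides from $w$ whether $\sigma_w$ is isomorphic to $\sigma_1$.
\end{corollary}

So there is no complete invariant that can be computed from such a description and compared by an algorithm, as polytopes and graphs can. This stays true after one fixes the local data, the equivariant diffeomorphism type and the underlying symplectic manifold. Theorem \ref{thm:main} also shows that a single smooth conjugacy class of circles can contain infinitely many symplectic conjugacy classes of maximal Hamiltonian tori. In dimension four there are only finitely many such classes altogether \cite{Pi08}.

The smooth problem, in contrast, has a complete solution. Write $H^*_{S^1}(\mathrm{pt};\Z)=\Z[t]$.

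\begin{theorem}\label{thm:smooth}
Let $M^1$ and $M^2$ be compact, simply-connected semi-free Hamiltonian $S^1$-manifolds of dimension six, and let
$$\eta\colon H^*_{S^1}(M^2;\Z)\to H^*_{S^1}(M^1;\Z)$$
be an isomorphism of graded $\Z[t]$-algebras. Then $\eta$ determines a dimension-preserving bijection $C^1\mapsto C^2$ of the fixed components, and isomorphisms $\eta_C\colon H^2(C^2;\Z)\to H^2(C^1;\Z)$. If $\eta_C$ is induced by a diffeomorphism whenever $\dim C^1=4$, then there is an equivariant diffeomorphism $M^1\to M^2$ that induces $\eta$ in degree two.

In particular, if $M^1$ has no fixed component of dimension four, then $M^1$ and $M^2$ are equivariantly diffeomorphic.
\end{theorem}

Here the fixed surfaces may have any genus and may be knotted in the reduced spaces. The condition on the four-dimensional components is clearly necessary for the conclusion. It is not automatic, as one sees from the products of $S^2$ with homeomorphic, non-diffeomorphic symplectic four-manifolds.

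We deduce Theorem \ref{thm:main} from a statement that displays the new invariant. This invariant is a normal subgroup of a free group.

\begin{Notation}\label{not:F}
Let $Y=\C\PP^1\smallsetminus\{0,1,\infty\}$ and
$$\F=\pi_1(Y)=\langle a,b,c\mid abc\rangle,$$
where $a,b,c$ are positive loops around the punctures. The M\"obius transformations of $Y$ form the symmetric group $S_3$. It acts on $\F$ by outer automorphisms that permute the conjugacy classes of $a,b,c$, and hence it acts on the set of normal subgroups. For a tuple $u$ of elements of $\F$, we denote by $\ncl{u}$ its normal closure and by
$$N(u)=[\ncl{u},\F]$$
the smallest normal subgroup modulo which the entries of $u$ are central.
\end{Notation}

\begin{theorem}\label{thm:technical}
Let $d\geq2$ and $r=(r_2,\dots,r_{d-1})\in\F^{d-2}$. There are a smooth rational projective threefold $M$ with $b_2(M)=3d+11$, a K\"ahler form $\Omega$, and momentum maps $\mu_v$, $v\in\F$, of semi-free circle actions on $(M,\Omega)$ that satisfy items {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main} and have the following properties.
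\begin{itemize}
\item[(i)] If $v\equiv v'$ modulo $N(r)$, then $(M,\Omega,\mu_v)$ and $(M,\Omega,\mu_{v'})$ are isomorphic.
\item[(ii)] If the circles generated by $\mu_v$ and $\mu_{v'}$ are conjugate in $\Symp(M,\Omega)$, then $N(r,v)=\tau N(r,v')$ for some $\tau\in S_3$.
\end{itemize}
\end{theorem}

\begin{example}
Take $d=2$ and $v=a^k$ with $k\geq2$. The quotient of $\F/N(v)=\langle a,b\mid[a^k,b]\rangle$ by its center is $\Z/k*\Z$. So we obtain infinitely many indistinguishable, pairwise non-isomorphic actions on one threefold. Their extrema are diffeomorphic to $\C\PP^2\#7\overline{\C\PP^2}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:technical}]
Let $x_1,x_2,\ldots\in\F$ be the words of Lemma \ref{lem:embedding}. For a word $w$ in the $y_i^{\pm1}$, let $w(x)$ be the result of replacing each $y_i$ by $x_i$. We apply Theorem \ref{thm:technical} to $r=(a^2,b^3,R_1(x),\dots,R_m(x))$, and we let $\sigma_w$ be the action generated by $\mu_{v(w)}$, where
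\begin{equation}\label{eq:vw}
v(w)=w(x)\,x_{k+1}\,w(x)^{-1}\,x_{k+2}^{-1}.
\end{equation}
Only item (3) needs proof. Put $v=v(w)$ and $v'=v(w')$.

If $w=w'$ in $G$, then $w(x)$ and $w'(x)$ differ by an element of $\ncl r$, which is central modulo $N(r)$. So $v\equiv v'$ modulo $N(r)$, and the actions are isomorphic by (i).

Now suppose that $w\neq w'$ in $G$ and that the two circles are conjugate. The group $L=G*\langle z\rangle$ is infinite and has trivial center. It is generated by $y_1,\dots,y_k$, $y_{k+1}=z$ and $y_{k+2}=wzw^{-1}$, subject to the relators $R_j$ and $wy_{k+1}w^{-1}y_{k+2}^{-1}$. By Lemma \ref{lem:embedding}, $y_i\mapsto x_i$ embeds $L$ in $Q=\F/\ncl{r,v}$. Hence it embeds $L$ in the quotient $\overline Q$ of $Q$ by its center.

By (ii), there is $\tau\in S_3$ with $\tau N(r,v')=N(r,v)\subset\ncl{r,v}$. Therefore $\tau(a)^2$, $\tau(b)^3$ and $\tau(v')$ are trivial in $\overline Q$, and so are $a^2$ and $b^3$. If $\tau\neq1$, then one of $b^2$, $c^2$, $c^3$ is trivial in $\overline Q$. In that case $\overline Q$ is a quotient of $\Z/2$, of $S_3$ or of $A_4$, and it cannot contain $L$. So $\tau=1$ and $v'$ is trivial in $\overline Q$. But $v'$ is the image of $w'z(w'^{-1}w)z^{-1}w^{-1}$, which is not trivial in $L$. This is a contradiction.
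\end{proof}

\subsection{The idea of the construction and related work}
We start from a conic bundle $B\to\C\PP^1$ with four disjoint sections, whose union we call $\Sigma$. We blow up $B\times S^2$ along a copy of $\Sigma$ over each pole, cut the result at the middle level, and reglue it by a symplectomorphism $\phi$ of $B$ that comes from a braid of the singular fibers. The map $\phi$ is smoothly isotopic to the identity, so the $\mu$-$S^1$-diffeomorphism type does not change. It preserves the symplectic isotopy class of each section, and in dimension six the sections can be moved past each other, so the symplectomorphism type does not change either. In a reduced space, however, the four sections must stay disjoint. Their cross-ratio along $J$-holomorphic fibers is then a map to $Y$, and we compare the maps that come from the two non-extremal critical levels.

Regluing at a regular level is the device of \cite[Example 2.1]{KW25a}, where the gluing map acts non-trivially on homology. The realization of braids by symplectomorphisms of rational surfaces, and their detection by exceptional spheres of minimal area, are due to Seidel \cite{Se08}. They were developed by Evans \cite{Ev11} and by Li, Li and Wu \cite{LLW22}, who computed the symplectic Torelli groups of the surfaces that we use; we do not need their computation. Encoding a word problem in a pair of homomorphisms to a free group goes back to Mihailova \cite{Mi58}, and Liberman and Teicher \cite{LT05} used this idea to show that Hurwitz equivalence is undecidable. The proof of Theorem \ref{thm:smooth} applies the surgery methods of Barden \cite{Ba65} and Kreck \cite{Kr99} to the orbit space. Our examples have four-dimensional extrema, and we do not know whether Theorem \ref{thm:main} holds without them.

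\medskip
{\bf The structure of the paper.}
Section \ref{sec:braids} provides the braids that we need. In Section \ref{sec:conic} we turn them into symplectomorphisms, and in Section \ref{sec:cross} we define the invariant. In Section \ref{sec:reglue} we construct the actions and prove Theorem \ref{thm:technical}. Section \ref{sec:smooth}, which is independent of the others, contains the proof of Theorem \ref{thm:smooth}. The lemma from group theory that we used above is in Appendix \ref{app:embedding}.

\section{Preliminaries: braids and a rational function}\label{sec:braids}

\begin{Setting}\label{set:f}
Fix $d$ and $r$ as in Theorem \ref{thm:technical}, and let $n=3d$. Fix a rational function $f\colon\C\PP^1\to\C\PP^1$ of degree $d$ for which $0,1,\infty$ are regular values. Put
$$P=\{p_1,\dots,p_n\}=f^{-1}(\{0,1,\infty\}),\qquad q_i=f(p_i),\qquad X=\C\PP^1\smallsetminus P,\qquad \Pi=\pi_1(X),$$
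and let $\chi\colon\Pi\to\F$ be the homomorphism induced by $f$. We will see below that it is onto. Let $\Gamma$ be the group of isotopy classes of orientation-preserving diffeomorphisms of $\C\PP^1$ that fix $P$ pointwise. It is finitely generated \cite[Chapter 4]{FM12}.

We write $\sim$ for equality of homomorphisms to $\F$ up to conjugation, which allows us to ignore base points. For $g\in\Gamma$ we abbreviate $\chi\circ g_*$ to $\chi g$, and we define a normal subgroup of $\F$ by
$$N_g=(\chi g)(\ker\chi).$$
\end{Setting}

For a closed disk $\Delta\subset\C\PP^1$ whose boundary misses $P$, let $\widehat\Delta=(\Delta\smallsetminus P)/\partial\Delta$. This is a punctured sphere, based at the collapsed boundary.

\begin{lemma}\label{lem:push}
If $\Delta$ contains at least three points of $P$, then there is a homomorphism $\theta_\Delta\colon\pi_1(\widehat\Delta)\to\Gamma$ such that each $\theta_\Delta(\gamma)$ has a representative that is supported in the interior of $\Delta$ and induces $x\mapsto\gamma x\gamma^{-1}$ on $\pi_1(\widehat\Delta)$.
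\end{lemma}

\begin{proof}
The group $\pi_1(\widehat\Delta)$ is free. For each element $\gamma$ of a basis, drag a small disk centered at the base point once along $\gamma$, in the appropriate direction \cite[Section 4.2]{FM12}. The resulting diffeomorphism is the identity near the base point and induces conjugation by $\gamma$. Extend it by the identity to $\C\PP^1$. For other $\gamma$, compose these diffeomorphisms and their inverses.
\end{proof}

\begin{proposition}\label{prop:braids}
There are an element $g_0\in\Gamma$, a homomorphism $\theta\colon\F\to\Gamma$ and a finitely generated subgroup $H\subset\Gamma$ such that, with $g_v=g_0\theta(v)$,
\begin{enumerate}
\item $\chi g\sim\chi$ for all $g\in H$;
\item $g_{v'}\in Hg_vH$ whenever $v\equiv v'$ modulo $N(r)$;
\item $N_{g_v}=N_{g_v^{-1}}=N(r,v)$ for all $v\in\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in\F^e$, let $\nabla_u\colon\F^{*e}\to\F$ be the homomorphism on the $e$-fold free product that sends the copy $x^{(j)}$ of $x$ in the $j$-th factor to $u_jxu_j^{-1}$. We write $\nabla$ if all $u_j$ are trivial. The kernel of $\nabla$ is normally generated by the elements $x^{(j)}(x^{(1)})^{-1}$, and $\nabla_u$ is onto. Hence
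\begin{equation}\label{eq:fold}
\nabla_u(\ker\nabla)=N(u)\qquad\text{if }u_1=1.
\end{equation}

Choose a closed disk $K\subset\C\PP^1$ that has $0,1,\infty$ in its interior and contains no critical value of $f$. Its preimage consists of $d$ disjoint disks $K_1,\dots,K_d$, each mapped diffeomorphically onto $K$. Collapsing the closure of $\C\PP^1\smallsetminus K$ does not change the homotopy type of $Y$, so $f$ identifies each $\pi_1(\widehat{K_j})$ with $\F$. Thus Lemma \ref{lem:push} gives commuting homomorphisms $\theta_j=\theta_{K_j}\colon\F\to\Gamma$.

Let $D$ be the closure of $\C\PP^1\smallsetminus K_d$, and let $\Lambda=\pi_1(\widehat D)$. In $X$, collapse first $\partial K_d$ and then the closure of the complement of all the $K_j$. Both sets are connected, so we get surjections
$$\Pi\longrightarrow\Lambda*\F\xrightarrow{\ \pr*\id\ }\F^{*(d-1)}*\F=\F^{*d},$$
where $\pr\colon\Lambda\to\F^{*(d-1)}$ is onto as well. The homomorphism $\chi$ is induced by $\nabla$, and $\chi\theta_1(u_1)\cdots\theta_d(u_d)$ is induced by $\nabla_u$. We set
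$$g_0=\theta_2(r_2)\cdots\theta_{d-1}(r_{d-1}),\qquad\theta=\theta_d.$$
Since $N(u)$ does not change if we invert the entries of $u$, item (3) follows from \eqref{eq:fold}.

Define $\alpha,\beta\colon\Lambda\to\F$ by $\alpha=\nabla\circ\pr$ and $\beta=\nabla_{(1,r)}\circ\pr$. On $\Lambda*\F$, the maps $\chi$ and $\chi g_0$ are given by $(\alpha,\id)$ and $(\beta,\id)$. The homomorphisms $\theta_D$ and $\theta$ commute, and $\theta_D(\gamma)\theta(v)$ acts on $\Lambda*\F$ by conjugating the first factor by $\gamma$ and the second by $v$. Therefore
$$\delta_-(\gamma)=\theta_D(\gamma)\,\theta(\alpha(\gamma)),\qquad
\delta_+(\gamma)=g_0\,\theta_D(\gamma)\,\theta(\beta(\gamma))\,g_0^{-1}$$
are homomorphisms $\Lambda\to\Gamma$ with $\chi\delta_\pm(\gamma)\sim\chi$. Let $H$ be generated by their images. It is finitely generated because $\Lambda$ is, and (1) holds. Finally,
$$\delta_+(\gamma)\,g_v\,\delta_-(\gamma)^{-1}=g_{\beta(\gamma)\,v\,\alpha(\gamma)^{-1}},$$
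and $\beta(\ker\alpha)=N(r)$ by \eqref{eq:fold}. This gives (2).
\end{proof}

Since $H$ and $\Gamma$ are finitely generated, we will only have to construct finitely many isotopies. This is what allows us to put all the actions on one symplectic manifold.

\section{Symplectomorphisms of a conic bundle}\label{sec:conic}

\begin{noTitle}\label{nt:family}{\bf The family.}
Let $\mathcal C$ be the space of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct points of $\C\PP^1$ whose last three entries are those of $p=(p_1,\dots,p_n)$. A loop $z(t)$ at $p$ is covered by an isotopy $\rho_t$ of $\C\PP^1$ with $\rho_0=\id$ and $\rho_t(p_i)=z_i(t)$. Sending the loop to the class of $\rho_1$ identifies $\pi_1(\mathcal C,p)$ with $\Gamma$, if products of loops are read from right to left \cite[Sections 4.2 and 9.1]{FM12}. In an affine coordinate with $p_n=\infty$, we take $\rho_t$ to be a translation near each $p_i$ with $i<n$ and the identity near $p_n$. Then each $\rho_t$ is holomorphic near $P$, and $\rho_1$ is the identity near $P$.

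For $z\in\mathcal C$, let $B_z$ be the blowup of $\C\PP^1\times\C\PP^1$ at the points $(z_i,q_i)$, and let $\pi\colon B_z\to\C\PP^1$ be the projection to the first factor. We denote by $A$ the class of a fiber and by $E_i$ the exceptional classes, and we put $E_i'=A-E_i$. For $q\in\{0,1,\infty\}$, let $S_q$ be the proper transform of $\C\PP^1\times\{q\}$. It has self-intersection $-d$.

We write $B=B_p$. The proper transform $S_f\subset B$ of the graph of $f$ is disjoint from the $S_q$, since $0,1,\infty$ are regular values. We set
$$\Sigma'=S_0\sqcup S_1\sqcup S_\infty,\qquad\Sigma=\Sigma'\sqcup S_f\subset B.$$
\end{noTitle}

\begin{noTitle}\label{nt:forms}{\bf The symplectic forms and the monodromy.}
Under Poincar\'e duality,
$$3\,(c_1(B_z)+dA)=2(S_0+S_1+S_\infty)+\textstyle\sum_iE_i'+6A.$$
The class $c_1+dA$ has degree $2$ on $S_q$ and on $A$, and degree $1$ on $E_i$ and on $E'_i$. Every other irreducible curve meets a fiber positively, so it has positive degree by the formula. The formula also shows that the square of the class is positive. By the Nakai--Moishezon criterion, $c_1+dA$ is ample on every $B_z$. Patching Hermitian metrics of positive curvature by a partition of unity on $\mathcal C$, we get a smooth family of K\"ahler forms $\omega^0_z$ in this class. For an integer $\kappa\geq0$, let
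$$\omega_z=\omega^0_z+\kappa\,\pi^*\omega_{FS},\qquad\omega=\omega_p,$$
where $\omega_{FS}$ has area one. These are K\"ahler forms, and
\begin{equation}\label{eq:class}
[\omega_z]=c_1+(d+\kappa)A.
\end{equation}
By Moser's method, along a loop $z(t)$ there is a smooth family of symplectomorphisms $\phi_t\colon(B,\omega)\to(B_{z(t)},\omega_{z(t)})$ with $\phi_0=\id$. Sending the loop to the class of $\phi_1$ defines the monodromy homomorphism
$$\mon\colon\Gamma\to\pi_0\Symp(B,\omega).$$
Since $B$ is simply-connected, two elements of the same class $\mon(g)$ differ by a Hamiltonian diffeomorphism.
\end{noTitle}

We will use the following standard fact.

\begin{lemma}\label{lem:identitynear}
Let $C\subset B$ be a disjoint union of embedded symplectic spheres, and let $\psi\in\Symp(B,\omega)$. Suppose that an isotopy of embedded symplectic surfaces takes $\psi(C)$ to $C$, and takes the image of each component to that component. Then $\psi$ is Hamiltonian isotopic to a map that is the identity near $C$.
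\end{lemma}

\begin{proof}
By symplectic isotopy extension, we may assume that $\psi$ preserves each component. Since $\Symp(S^2)$ is connected, we may then assume that it fixes $C$ pointwise. The symplectic gauge group of the normal bundle of a component retracts onto the connected group of maps $S^2\to S^1$. Paths in the gauge group are generated by fiberwise quadratic Hamiltonians, so we may assume that $d\psi$ is the identity along $C$. Moser's method now makes $\psi$ the identity near $C$.
\end{proof}

\begin{proposition}\label{prop:monodromy}
Let $g\in\Gamma$. The elements of $\mon(g)$ are smoothly isotopic to the identity. Moreover, for all $\kappa$ that are large enough, depending on $g$,
\begin{enumerate}
\item $\mon(g)$ contains a map that is the identity near $\Sigma'$, and a map that is the identity near $S_f$;
\item if $\chi g\sim\chi$, then $\mon(g)$ contains a map that is the identity near $\Sigma$.
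\end{enumerate}
\end{proposition}

\begin{proof}
The family $\{B_z\}$ is pulled back from the family of blowups over the space of all $n$-tuples of distinct points of $\C\PP^1\times\C\PP^1$. That space is simply-connected, which proves the first claim.

Let $z(t)$, $\rho_t$ and $\phi_t$ belong to $g$. The preimages under $\phi_t$ of $S_0\sqcup S_1\sqcup S_\infty\subset B_{z(t)}$ form a symplectic isotopy from $\Sigma'$ to $\phi_1^{-1}(\Sigma')$. So Lemma \ref{lem:identitynear} gives the first map in (1).

Call a smooth map $u\colon\C\PP^1\to\C\PP^1$ \emph{admissible} for $z$ if it is biholomorphic near each $z_i$ and $u(z_i)=q_i$. The proper transform $S_u\subset B_z$ of its graph is a smooth section of $\pi$. It is disjoint from the $S_q$ if $u$ is \emph{strict}, by which we mean that $u^{-1}(\{0,1,\infty\})=\{z_1,\dots,z_n\}$. The form $\pi^*\omega_{FS}$ is positive on every section, so all the sections in a given compact family are symplectic once $\kappa$ is large.

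The map $f_t=f\circ\rho_t^{-1}$ is admissible and strict for $z(t)$. Hence, for large $\kappa$, the spheres $\phi_t^{-1}(S_{f_t})$ form a symplectic isotopy from $S_f$ to $\phi_1^{-1}(S_{f_1})$ that is at all times disjoint from the above isotopy of $\Sigma'$. By Lemma \ref{lem:identitynear}, it remains to connect $f_1$ to $f$ through maps that are admissible for $p$, and that are strict in case (2).

Choose small disjoint coordinate disks $\Delta_i=\{|\zeta_i|\leq1\}$ centered at the $p_i$, on which $f_1=f$ and $f$ is an embedding. The maps $f_1$ and $f$ have the same degree, so they are homotopic relative to these disks. This proves (1).

If $\chi g\sim\chi$, then, as $Y$ is aspherical, $f_1$ and $f$ are homotopic as maps from the closure of $\C\PP^1\smallsetminus\bigcup\Delta_i$ to $Y$. On $\partial\Delta_i$ the homotopy is a loop in the free loop space of $Y$, based at $f|_{\partial\Delta_i}$. The fundamental group of that space at this point is the centralizer in $\F$ of a conjugate of $a$, $b$ or $c$. So it is infinite cyclic and is generated by the rotation of $\partial\Delta_i$. By the homotopy extension property, we may therefore assume that on $\partial\Delta_i$ the homotopy is $f(e^{2\pi\sqrt{-1}k_is}\zeta_i)$, $s\in[0,1]$, for some $k_i\in\Z$. Extend it over $\Delta_i$ by the same formula, and smooth it outside smaller disks. This is a homotopy through strict admissible maps.
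\end{proof}

\section{The cross-ratio of four symplectic spheres}\label{sec:cross}

In this section $\kappa$ is arbitrary. Let $\mathcal J$ be the contractible space of $\omega$-compatible almost complex structures on $B$. We use the basic facts on $J$-holomorphic spheres in dimension four \cite{Mc90,MS12}: Gromov compactness, positivity of intersections, the adjunction formula, and the automatic regularity of embedded spheres of self-intersection at least $-1$.

\begin{lemma}\label{lem:ruling}
Let $J\in\mathcal J$. Each of the classes $E_i$, $E_i'$ contains a unique $J$-holomorphic sphere $E_i(J)$, $E'_i(J)$. These spheres are embedded and disjoint, except that $E_i(J)$ meets $E'_i(J)$ transversally in one point. The complement $U_J$ of these $2n$ spheres is the disjoint union of all the $J$-holomorphic spheres of class $A$, and these are embedded.
\end{lemma}

\begin{proof}
The classes $E_i$, $E'_i$ and $A$ are represented by embedded symplectic spheres of self-intersection $-1$, $-1$ and $0$. So their genus zero Gromov--Witten invariants equal $1$, with one point constraint in the case of $A$. Thus there are stable $J$-holomorphic curves of class $E_i$ and $E_i'$, and there is one of class $A$ through every point.

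By \eqref{eq:class}, the class $[\omega]$ is integral, $E_i$ and $E'_i$ have area $1$, and $A$ has area $2$. So a stable curve of class $E_i$ or $E'_i$ is a simple sphere. It is embedded by adjunction. Its uniqueness and the intersection pattern follow from positivity of intersections.

Since $A$ is primitive, an irreducible stable curve of class $A$ is simple. Hence it is embedded, and it is disjoint from the $2n$ spheres and from every other sphere of class $A$. A reducible one has two non-constant components, each of area $1$. Suppose that neither is among the $2n$ spheres. Then both intersect all $E_i$ and $E'_i$ non-negatively, and since $A\cdot E_i=A\cdot E'_i=0$, all these intersection numbers vanish. So the classes of both are multiples of $A$, which contradicts their area. Therefore one component is among the $2n$ spheres, and the curve is $E_i(J)\cup E'_i(J)$ for some $i$.
\end{proof}

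We call the spheres of class $A$ the \textbf{leaves}. Let
$$\mathcal U=\{(J,x)\in\mathcal J\times B\mid x\in U_J\}.$$
By compactness and uniqueness, the $2n$ spheres depend continuously on $J$, and the leaf through $x$ depends continuously on $(J,x)\in\mathcal U$, in the $C^\infty$-topology. Since the $2n$ spheres meet transversally, isotopy extension shows that $\mathcal U\to\mathcal J$ is locally trivial. Hence each inclusion $U_J\to\mathcal U$ is an isomorphism on fundamental groups. For the complex structure $I$ of $B$ we have $U_I=X\times\C\PP^1$. In this way we identify
$$\pi_1(U_J)=\pi_1(\mathcal U)=\Pi\qquad\text{for all }J\in\mathcal J,$$
up to inner automorphisms.

Every $\psi\in\Symp(B,\omega)$ preserves $c_1$ and $[\omega]$, and hence it preserves $A$ by \eqref{eq:class}. So it acts on $\mathcal U$ by $(J,x)\mapsto(\psi_*J,\psi(x))$, and it induces an outer automorphism $\psi_*$ of $\Pi$.

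\begin{definition}
A \textbf{configuration} is an ordered union $C=C_1\sqcup\dots\sqcup C_4$ of disjoint embedded symplectic spheres in $B$ with $C_j\cdot A=1$. Choose $J\in\mathcal J$ for which $C$ is holomorphic. The leaf through a point $x\in U_J$ meets each $C_j$ in exactly one point. There is a unique biholomorphism from the leaf to $\C\PP^1$ that sends the first three of these points to $0,1,\infty$. It sends the fourth to a point of $Y$. This defines a continuous map $U_J\to Y$, and we denote by
$$\chi_C\colon\Pi\to\F$$
the induced homomorphism.
\end{definition}

\begin{lemma}\label{lem:cross}
\leavevmode
\begin{enumerate}
\item Up to conjugation, $\chi_C$ is independent of $J$ and depends only on the symplectic isotopy class of $C$. Reordering $C$ composes $\chi_C$ with an element of $S_3$.
\item For $\psi\in\Symp(B,\omega)$ we have $\chi_{\psi^{-1}(C)}\sim\chi_C\circ\psi_*$.
\item For $\phi\in\mon(g)$ we have $\chi_{\phi^{-1}(\Sigma)}\sim\chi g$.
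\end{enumerate}
\end{lemma}

\begin{proof}
The set of $J\in\mathcal J$ for which $C$ is holomorphic is non-empty and connected, and a symplectic isotopy of $C$ extends to one of $B$. So any two choices are joined by a path $(C^s,J_s)$ in which $C^s$ is $J_s$-holomorphic. The cross-ratio is a continuous map on the bundle $\bigcup_sU_{J_s}$ over $[0,1]$. This proves the first statement of (1), and the second is the classical behavior of the cross-ratio under permutations. Item (2) follows by using $\psi^*J$ for $\psi^{-1}(C)$.

The configuration $\Sigma$ is $I$-holomorphic, and its cross-ratio on $U_I=X\times\C\PP^1$ is $f\circ\pi$. So $\chi_\Sigma\sim\chi$, and for (3) it is enough to show that $\phi_*=g_*$. We may take $\phi=\phi_1$, in the notation of \S\ref{nt:family} and \S\ref{nt:forms}. Let $J_t$ be the pullback under $\phi_t$ of the complex structure of $B_{z(t)}$, and consider the homotopy
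$$e_t\colon X\times\C\PP^1\to\mathcal U,\qquad e_t(x,y)=\bigl(J_t,\phi_t^{-1}(\rho_t(x),y)\bigr).$$
Then $e_0$ is the inclusion of $U_I$, and $\phi\circ e_1=e_0\circ(\rho_1\times\id)$. Hence $\phi_*=g_*$.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $\phi\in\mon(g)$ and $\phi'\in\mon(g')$. Suppose that a symplectomorphism of $B$ takes $\Sigma$ and $\phi^{-1}(\Sigma)$ to surfaces that are symplectically isotopic to $\Sigma$ and $\phi'^{-1}(\Sigma)$, in either order and with any ordering of the components. Then there is $\tau\in S_3$ such that $N_{g'}=\tau N_g$ or $N_{g'}=\tau N_{g^{-1}}$.
\end{corollary}

\begin{proof}
To configurations $C,C'$ with $\chi_{C'}$ onto, assign the normal subgroup $\chi_{C'}(\ker\chi_C)$ of $\F$. By Lemma \ref{lem:cross}, it is unchanged if we isotope $C$ and $C'$ separately, or if we apply one symplectomorphism to both. Reordering the components changes it by an element of $S_3$. It equals $N_g$ for the pair $(\Sigma,\phi^{-1}(\Sigma))$, and $\chi(\ker\chi g)=N_{g^{-1}}$ for the pair $(\phi^{-1}(\Sigma),\Sigma)$.
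\end{proof}

\section{Regluing along a regular level}\label{sec:reglue}

Fix finite generating sets of $\Gamma$ and of $H$. Fix $\kappa$ so large that Proposition \ref{prop:monodromy} applies to all these generators.

\begin{noTitle}\label{nt:M}{\bf The threefold.}
Let $S^2$ be the round sphere of area $2$, with poles $s_\pm$ and height function $h\colon S^2\to[-1,1]$. The function $h$ generates a holomorphic circle action on the K\"ahler manifold $B\times S^2$. Let $M$ be the complex blowup of $B\times S^2$ along
$$Z=\Sigma\times\{s_-,s_+\},$$
let $\mathcal E$ be the exceptional divisor, and let $W$ be the proper transform of $\Sigma\times S^2$. Then $M$ is a smooth rational projective threefold with $b_2(M)=(3d+2)+1+8$.

Let $\mathcal N\subset\{|h|>3/4\}$ be a closed invariant tubular neighborhood of $Z$, whose size will be fixed in Lemma \ref{lem:extend}. Choose an invariant Hermitian metric on $\mathcal O(-\mathcal E)$ that is flat outside $\mathcal N$ and positively curved along the fibers of $\mathcal E\to Z$. Adding a small multiple of its curvature to the pullback of the product form, we get an invariant K\"ahler form $\Omega$ on $M$ \cite[Proposition 3.24]{Vo02}. It is the product form outside $\mathcal N$, and all the fibers of $\mathcal E$ have the same area $\eps$. Let $\mu$ be the momentum map that equals $h$ outside $\mathcal N$.

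The normal weights of $Z$ are $0$ and $\pm1$. So the action on $M$ is semi-free, and its fixed point set consists of the proper transforms of $B\times\{s_\pm\}$ and of $W\cap\mathcal E=C_-\sqcup C_+$. Each $C_\pm$ is a copy of $\Sigma$ with normal weights $1$ and $-1$. A fiber of $\mathcal E$ joins a point of $C_\pm$ to an extremum. Hence the critical values are $\pm1$ and
$$\mu(C_\pm)=\pm\lambda,\qquad\lambda=1-\eps.$$
The levels of $\mu$ are connected, so $\mu^{-1}(t)=B\times h^{-1}(t)$ for $|t|\leq3/4$. In particular, the sets $M_-=\{\mu<1/2\}$ and $M_+=\{\mu>-1/2\}$ overlap in $B\times R$, where $R$ is the annulus $\{|h|<1/2\}$.
\end{noTitle}

\begin{definition}
For $\phi\in\Symp(B,\omega)$, let $M^\phi$ be the Hamiltonian $S^1$-manifold obtained from $M_-\sqcup M_+$ by identifying $(x,z)\in B\times R\subset M_-$ with $(\phi(x),z)\in M_+$.

Let $\mathcal G$ be the group of those $\psi\in\Symp(B,\omega)$ for which the map $\psi\times\id$ of $B\times R$ extends to a symplectomorphism of $M_+$. Let $\mathcal G^{S^1}\subset\mathcal G$ be the group of those $\psi$ for which it extends to automorphisms of both Hamiltonian $S^1$-manifolds $M_-$ and $M_+$.
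\end{definition}

\begin{lemma}\label{lem:extend}
If $\mathcal N$ is small enough, then $\mon(g)\subset\mathcal G$ for all $g\in\Gamma$, and $\mon(g)\subset\mathcal G^{S^1}$ for all $g\in H$.
\end{lemma}

\begin{proof}
Let $\psi$ be the time-one map of a Hamiltonian $k_s$ on $B$. Multiply $k_s$ by a function of $h$ that is supported in $(-3/4,3/4)$ and equals $1$ on $[-1/2,1/2]$. The time-one map of the product is an automorphism of $M$ that extends $\psi\times\id$. So $\mathcal G^{S^1}$ contains all Hamiltonian diffeomorphisms. It is therefore enough to treat one element of $\mon(g)$ for each of the finitely many generators $g$.

If $g$ is a generator of $H$, then some $\psi\in\mon(g)$ is the identity near $\Sigma$, by Propositions \ref{prop:braids}(1) and \ref{prop:monodromy}(2). If $\mathcal N$ is small, $\psi\times\id$ is the identity near $\mathcal N$, so it lifts to an automorphism of $M$.

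If $g$ is a generator of $\Gamma$, take $\psi',\psi''\in\mon(g)$ that are the identity near $\Sigma'$ and near $S_f$, respectively. Let $k_s$ be a Hamiltonian whose time-one map is $\psi'^{-1}\psi''$. In the disk $D=\{h>3/4\}$ choose a point $z_1\neq s_+$, and a function $\beta$ with compact support in $D\smallsetminus\{s_+\}$ that equals $1$ near $z_1$. Let $\Psi'$ be the time-one map of $\beta(z)k_s(x)$ on $B\times S^2$, followed by $\psi'\times\id$. Then $\Psi'=\psi'\times\id$ outside $B\times D$ and near $B\times\{s_+\}$, while $\Psi'=\psi''\times\id$ near $B\times\{z_1\}$. So $\Psi'$ is the identity near
$$Z'=(\Sigma'\times\{s_+\})\cup(S_f\times\{z_1\}).$$

Next, choose a function $\alpha$ on $B$ that equals $0$ near $\Sigma'$ and $1$ near $S_f$. Choose a Hamiltonian $l$ with compact support in $D$ whose time-one map sends $s_+$ to $z_1$. The time-one map $T$ of $\alpha(x)l(z)$ is supported in $B\times D$, and it maps $\Sigma\times\{s_+\}$ onto $Z'$. Hence $T^{-1}\Psi'T$ is the identity near $\Sigma\times\{s_+\}$ and equals $\psi'\times\id$ outside $B\times D$. If $\mathcal N$ is small, this map lifts to a symplectomorphism of $M_+$. Thus $\psi'\in\mathcal G$.
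\end{proof}

From now on, $\mathcal N$ is as in the lemma.

\begin{lemma}\label{lem:product}
The identification of $\mu^{-1}((-1/2,1/2))$ with $B\times R$ extends to an isomorphism
$$\mu^{-1}((-\lambda,\lambda))\cong\bigl(B\times S^1\times(-\lambda,\lambda),\ \omega+dt\wedge d\vartheta,\ t\bigr).$$
\end{lemma}

\begin{proof}
The normalized gradient flow extends it as a $\mu$-$S^1$-diffeomorphism. The circle bundles are trivial, so the reduced forms are cohomologous by the Duistermaat--Heckman formula. By Moser's method we may assume that they all equal $\omega$. Then $\Omega=\omega+dt\wedge(d\vartheta+\alpha_t)$, where the $\alpha_t$ are closed one-forms on $B$. Write $\alpha_t=dk_t$ with $k_t$ of mean zero, and replace $\vartheta$ by $\vartheta+k_t$. None of these steps changes anything for $|t|<1/2$.
\end{proof}

We use the lemma to identify $M_t$ with $(B,\omega)$ for $|t|<\lambda$.

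\begin{lemma}\label{lem:indist}
If $\phi\in\mon(g)$ for some $g\in\Gamma$, then $M^\phi$ and $M$ are indistinguishable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:product}, the gluing map extends to an automorphism of $\mu^{-1}((-\lambda,\lambda))$. Hence the subsets $\{\mu<\lambda\}$ of $M$ and $M^\phi$ are isomorphic, and so are the subsets $\{\mu>-\lambda\}$. This gives condition (a) of Definition \ref{def:indist}.

By Proposition \ref{prop:monodromy}, there is a smooth path $\varphi_t$ of diffeomorphisms of $B$ with $\varphi_t=\id$ for $t\leq-1/4$ and $\varphi_t=\phi^{-1}$ for $t\geq1/4$. Define $\Phi\colon M\to M^\phi$ to be the identity on both components of $M\smallsetminus(B\times R)$, and by
$$\Phi(x,z)=(\varphi_{h(z)}(x),z)\in M_-\qquad\text{on }B\times R.$$
This is a $\mu$-$S^1$-diffeomorphism that is symplectic where $|\mu|>1/4$. The form $\Phi^*\Omega-\Omega$ is pulled back from a closed two-form with compact support on $B\times(-1/2,1/2)$. Since $H^1(B;\R)=0$, that form has a primitive with compact support. This gives (b).
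\end{proof}

To recover the configurations from the circle action, we need to know that they do not depend on the choice of $W$. For an invariant subset $W'$ we write $W'_t=(W'\cap\mu^{-1}(t))/S^1$. The $W_t$, $|t|<\lambda$, form a smooth family of symplectic surfaces with $W_0=\Sigma$. Let $\nu$ be the weight line bundle of $C_-$ along which $\mu$ increases, so that $TW|_{C_-}=TC_-\oplus\nu$.

\begin{lemma}\label{lem:ascending}
Let $W'\supset C_-$ be the germ of an invariant submanifold with $TW'|_{C_-}=TC_-\oplus\nu$. For $t>-\lambda$ close to $-\lambda$, $W'_t$ is a symplectic surface that is symplectically isotopic to $W_t$. The analogous statement holds at $C_+$.
\end{lemma}

\begin{proof}
In an equivariant tubular neighborhood of $C_-$, both $W$ and $W'$ are graphs of equivariant fiber-preserving maps from a neighborhood of the zero section in $\nu$ to the other weight bundle. These maps vanish along $C_-$, together with their first derivatives. The graphs $W^s$, $s\in[0,1]$, of their convex combinations are invariant and have the same tangent spaces along $C_-$. So, in a neighborhood of $C_-$ that does not depend on $s$, each $W^s$ is symplectic, and the critical set of $\mu|_{W^s}$ is the Morse--Bott minimum $C_-$. For $t$ close to $-\lambda$, the reduced spaces $W^s_t$ are the required isotopy.
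\end{proof}

\begin{proposition}\label{prop:invariant}
Let $\phi\in\mon(g)$ and $\phi'\in\mon(g')$. Suppose that a symplectomorphism $\Theta\colon M^\phi\to M^{\phi'}$ is equivariant up to an automorphism of $S^1$. Then $N_{g'}=\tau N_g$ or $N_{g'}=\tau N_{g^{-1}}$ for some $\tau\in S_3$.
\end{proposition}

\begin{proof}
Both momentum maps have image $[-1,1]$, so $\Theta^*\mu=\pm\mu$. Identify the reduced spaces at level $0$ with $B$ by means of $M_-$. Then $\Theta$ induces a map $\Theta_0\in\Symp(B,\omega)$. In $M^\phi$, the submanifolds $W_\pm=W\cap M_\pm$ reduce at level $0$ to
$$(W_-)_0=\Sigma,\qquad(W_+)_0=\phi^{-1}(\Sigma).$$

Suppose that $\Theta^*\mu=\mu$. Then $\Theta(W_-)$ and $W_-$ are invariant symplectic submanifolds of $M_-\subset M^{\phi'}$. They reduce to two smooth families of symplectic surfaces in $B$, parametrized by $t\in(-\lambda,0]$. Since $\Theta$ preserves $C_-$ and $\nu$, Lemma \ref{lem:ascending} shows that the two surfaces are symplectically isotopic for $t$ near $-\lambda$, and hence for $t=0$. So $\Theta_0(\Sigma)$ is symplectically isotopic to $\Sigma$. In the same way, $\Theta_0(\phi^{-1}(\Sigma))$ is symplectically isotopic to $\phi'^{-1}(\Sigma)$.

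If $\Theta^*\mu=-\mu$, we compare $\Theta(W_\mp)$ with $W_\pm$ instead, and we get the same conclusion with $\Sigma$ and $\phi'^{-1}(\Sigma)$ exchanged in the target. In both cases Corollary \ref{cor:pairs} applies.
\end{proof}

\begin{lemma}\label{lem:maximal}
Every torus $T\subset\Symp(M^\phi)$ that contains the given circle is equal to it.
\end{lemma}

\begin{proof}
The torus preserves $\mu$, each component of $C_-$, and $\nu$. Let $W'$ be the germ of the image of $\nu$ under a $T$-equivariant exponential map. By Lemma \ref{lem:ascending}, for $t>-\lambda$ close to $-\lambda$ the torus acts on $M_t=(B,\omega)$ and preserves each sphere of the configuration $W'_t$. Choose a $T$-invariant $J\in\mathcal J$ for which $W'_t$ is holomorphic.

By uniqueness, $T$ preserves each $E_i(J)\cup E'_i(J)$. A sphere of $W'_t$ meets each of these $n\geq3$ disjoint curves in exactly one point. So it contains at least three $T$-fixed points, and hence it is fixed pointwise. Therefore every leaf is invariant and contains four fixed points, so it is fixed pointwise too. Thus $T$ acts trivially on $M_t$ for all $t$ in an open interval. Its orbits in an open subset of $M^\phi$ are then circles, so $\dim T=1$.
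\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Choose $\phi_0\in\mon(g_0)$, $\phi_a\in\mon(\theta(a))$ and $\phi_b\in\mon(\theta(b))$. By Lemma \ref{lem:extend}, their products with $\id_R$ extend to symplectomorphisms $\Psi_0,\Psi_a,\Psi_b$ of $M_+$. Write $v\in\F$ as a word in $a$ and $b$, and put
$$\phi_v=\phi_0\circ v(\phi_a,\phi_b)\in\mon(g_v),\qquad\Psi_v=\Psi_0\circ v(\Psi_a,\Psi_b).$$
The identity of $M_-$ and the map $\Psi_v$ of $M_+$ fit together to a symplectomorphism $M\to M^{\phi_v}$. It pulls the momentum map back to
\begin{equation}\label{eq:muv}
\mu_v=\begin{cases}\mu&\text{on }M_-,\\ \mu\circ\Psi_0\circ v(\Psi_a,\Psi_b)&\text{on }M_+.\end{cases}
\end{equation}
So $(M,\Omega,\mu_v)$ is isomorphic to $M^{\phi_v}$. Items (1) and (2) of Theorem \ref{thm:main} follow from Lemma \ref{lem:indist}, \S\ref{nt:M} and Lemma \ref{lem:maximal}.

If $v\equiv v'$ modulo $N(r)$, then by Proposition \ref{prop:braids}(2) and Lemma \ref{lem:extend} we have $\phi_{v'}=\psi_+\phi_v\psi_-^{-1}$ with $\psi_\pm\in\mathcal G^{S^1}$. The extensions of $\psi_\pm\times\id$ to automorphisms of $M_\pm$ fit together to an isomorphism $M^{\phi_v}\to M^{\phi_{v'}}$. This proves (i). Finally, (ii) follows from Propositions \ref{prop:invariant} and \ref{prop:braids}(3).
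\end{proof}

\section{Equivariant diffeomorphisms from equivariant cohomology}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. Coefficients are integers unless we say otherwise. We first use $\eta$ to identify neighborhoods of the fixed point sets. We then extend this identification over the five-dimensional orbit spaces of the complements.

\begin{noTitle}\label{nt:kirwan}
Let $M$ be one of the manifolds of the theorem, and let $F$ be its fixed point set. A fixed component of dimension four is extremal, and hence it is simply-connected \cite{Li03}. So $H^*(F)$ is torsion-free. Since the action is semi-free, the equivariant Euler classes of the negative normal bundles have the form $\pm t^k+\text{nilpotent}$. Kirwan's Morse-theoretic argument \cite{Ki84,TW99} therefore works over $\Z$ and over $\Z/2$, and it gives the following facts.
\begin{itemize}
\item $H^*_{S^1}(M)$ is a free $\Z[t]$-module, and its quotient by $t$ is $H^*(M)$.
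\item The restriction to $F$ is injective over $\Z$ and over $\Z/2$, and it becomes an isomorphism when $t$ is inverted.
\item The restriction to an extremal component is onto.
\end{itemize}
We orient $M^1$ and $M^2$ so that $\eta$ preserves the orientation class in $H^6$; these need not be the symplectic orientations. We give the normal bundle $\nu_C$ of a fixed component $C$ the complex structure in which $S^1$ acts by scalar multiplication. Together with the orientation of $M$, this orients $C$. If $C$ is a point, its orientation is a sign.
\end{noTitle}

\begin{lemma}\label{lem:neighborhoods}
The map $\eta$ determines a bijection $C^1\mapsto C^2$ and isomorphisms $\eta_C$ as in Theorem \ref{thm:smooth}. Under the hypothesis of the theorem, there is an orientation-preserving equivariant diffeomorphism $\Phi$ between closed tubular neighborhoods of $F^1$ and $F^2$ that is given by a unitary bundle isomorphism and is compatible with $\eta$ in degree two.
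\end{lemma}

\begin{proof}
After inverting $t$, the map $\eta$ becomes an isomorphism $H^*(F^2)[t^{\pm1}]\to H^*(F^1)[t^{\pm1}]$. The primitive idempotents correspond to the components. So we get a bijection $C^1\mapsto C^2$ and graded isomorphisms $H^*(C^2)[t^{\pm1}]\to H^*(C^1)[t^{\pm1}]$. The largest number of nilpotent elements of even degree that have a non-zero product is $\frac12\dim C$, so dimensions are preserved. So is the genus of a surface. If $\dim C\leq2$, then $H^2(C)$ is the set of nilpotent elements of degree two. If $\dim C=4$, it is the set of such elements in the image of $H^2_{S^1}(M)$. This defines $\eta_C$.

Integration over $M$ is the only $\Z[t]$-linear map $H^*_{S^1}(M)\to\Z[t]$ of degree $-6$ that sends the lifts of the orientation class to $1$. So $\eta$ preserves it. By the localization formula,
$$\int_{C^1}\frac{\eta(x)}{e(\nu_{C^1})}=\int_{C^2}\frac{x}{e(\nu_{C^2})}\qquad\text{for all }x\in H^*(C^2)[t^{\pm1}],$$
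where $e$ is the equivariant Euler class. With $c_1=c_1(\nu_C)$, the class $1/e(\nu_C)$ equals
$$t^{-3},\qquad t^{-2}-c_1t^{-3},\qquad t^{-1}-c_1t^{-2}+c_1^2t^{-3}$$
for $\dim C=0,2,4$. Take for $x$ the unit, the classes in $H^2(C^2)$, and their products. We find that corresponding points have the same sign. For surfaces, $\eta_C$ preserves the orientation class and $c_1$. For four-manifolds, it preserves the intersection form and $c_1$.

Thus there is an orientation-preserving diffeomorphism $F^1\to F^2$ that induces the maps $\eta_C$. Complex line bundles, and complex vector bundles of a given rank over a surface, are classified by $c_1$. So the diffeomorphism lifts to the normal bundles.
\end{proof}

Let $V^i$ be the orbit space of the complement of the open tubular neighborhood of $F^i$. It is a compact oriented five-manifold whose boundary components are the projective bundles $\PP(\nu_C)$. The map $\Phi$ induces an orientation-preserving diffeomorphism $\overline\Phi\colon\partial V^1\to\partial V^2$.

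\begin{lemma}\label{lem:orbitspace}
The manifolds $V^i$ are simply-connected, and the groups $H_2(V^i)$ are free. The map $\eta$ induces an isomorphism $\overline\eta\colon H^2(V^2)\to H^2(V^1)$ that is compatible with $\overline\Phi$ and preserves both $w_2$ and the Euler class of the circle bundle.
\end{lemma}

\begin{proof}
The group $\pi_1(M\smallsetminus F)$ is normally generated by the meridians of the four-dimensional fixed components. These are orbits, so $\pi_1(V)=1$. We have $H^*(V)=H^*_{S^1}(M\smallsetminus F)$ and the exact sequence
$$\bigoplus_CH_{S^1}^{k-\codim C}(C)\to H^k_{S^1}(M)\to H^k(V)\to\bigoplus_CH^{k+1-\codim C}_{S^1}(C).$$
For $k=3$ the first term vanishes, so $H^3(V)$ is torsion-free, and hence so is $H_2(V)$. For $k=2$ the last term vanishes. So $H^2(V)$ is the quotient of $H^2_{S^1}(M)$ by the Thom classes of the four-dimensional components.

These Thom classes, and the equivariant class $w_2(TM)$, are determined by their restrictions to $F$. So $\eta$ preserves them, by Lemma \ref{lem:neighborhoods}. The class $w_2(TM)$ restricts to $w_2(V)$, and $t$ restricts to the Euler class.
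\end{proof}

Let $\mathcal K=(\C\PP^\infty)^b$ with $b=b_2(V^i)$. Choose maps $k_i\colon V^i\to\mathcal K$ that are isomorphisms on $H_2$ and satisfy $k_1^*=\overline\eta\circ k_2^*$. By Lemma \ref{lem:orbitspace}, there is a complex line bundle $\mathcal L\to\mathcal K$ such that both bundles $TV^i\oplus k_i^*\mathcal L$ are spin. Their spin structures are unique. We call a map $k$ to $\mathcal K$, together with a spin structure on the sum of the tangent bundle and $k^*\mathcal L$, an \textbf{$\mathcal L$-structure}.

\begin{lemma}\label{lem:bordism}
For a suitable choice of $\Phi$, the $\mathcal L$-structures of $V^1$ and $V^2$ extend over a compact six-manifold $\mathcal W$ with boundary $V^1\cup_{\overline\Phi}(-V^2)$.
\end{lemma}

\begin{proof}
After a homotopy of $k_1$, we have $k_1=k_2\circ\overline\Phi$ on $\partial V^1$. The two spin structures differ there by a class $\delta\in H^1(\partial V^1;\Z/2)=H^1(F^1;\Z/2)$. It can be non-zero only over a fixed surface $C$. Split $\nu_C=\ell\oplus\ell'$, choose a map $\gamma\colon C\to\mathrm U(1)$ whose class reduces to $\delta|_C$, and precompose $\Phi$ with $\mathrm{diag}(\gamma,1)$. The induced diffeomorphism of $\PP(\nu_C)$ acts trivially on $H^2$, fixes the section $\PP(\ell')$ pointwise, and rotates its normal bundle by $\gamma$. The section is a retract of $\PP(\nu_C)$, so the further homotopy of $k_1$ that is now needed can be taken constant on it. The new difference class then vanishes on the section, and hence on $\PP(\nu_C)$. In this way we obtain an $\mathcal L$-structure on the closed manifold $V^1\cup_{\overline\Phi}(-V^2)$.

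It remains to see that the bordism group of closed five-manifolds with an $\mathcal L$-structure is zero. It is the reduced spin bordism group of the Thom space of $\mathcal L$ in degree seven. The odd homology of $\mathcal K$ vanishes, and $\Omega_3^{\mathrm{Spin}}=\Omega_5^{\mathrm{Spin}}=0$. So the only term of the Atiyah--Hirzebruch spectral sequence that can contribute is the middle one in
$$H_6(\mathcal K;\Z)\xrightarrow{d_2}H_4(\mathcal K;\Z/2)\xrightarrow{d_2}H_2(\mathcal K;\Z/2).$$
Both differentials are dual to $Sq^2+w_2(\mathcal L)$, the first one after reduction modulo $2$ \cite{Te93}, and this reduction is onto. The complex $(H^*(\mathcal K;\Z/2),Sq^2+w_2(\mathcal L))$ is a tensor product of complexes $(\Z/2)[x]$ with differential $x^j\mapsto jx^{j+1}$ or $x^j\mapsto(j+1)x^{j+1}$. These have no cohomology in positive degrees. So the sequence is exact, and the group is zero.
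\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We view $\mathcal W$ as a cobordism from $V^1$ to $V^2$ that is a product over the boundary. By surgery below the middle dimension \cite[Section 3]{Kr99}, we may assume that $\mathcal W$ is simply-connected and that $H_2(\mathcal W)\to H_2(\mathcal K)$ is an isomorphism. Here the spheres in the kernel have trivial normal bundles because of the $\mathcal L$-structure. Then both maps $H_2(V^i)\to H_2(\mathcal W)$ are isomorphisms, and together they induce the dual of $\overline\eta$.

So $H_j(\mathcal W,V^i)=0$ for $j\leq2$. By duality, $H_3(\mathcal W,V^1)$ and $H_3(\mathcal W,V^2)$ are free and unimodularly paired. The group $H_3(\mathcal W)$ maps onto both. Hence the kernel of each of these two maps is the radical of the skew-symmetric intersection form of $\mathcal W$, and the form is unimodular on the quotient. Choose classes $e_1,\dots,e_s\in H_3(\mathcal W)$ that project to the first half of a symplectic basis. By the Hurewicz theorem and the Whitney trick, they are represented by disjoint embedded three-spheres. The normal bundles are trivial, since $\pi_2(\mathrm{SO}(3))=0$.

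Let $\mathcal W_0$ be the complement of open tubular neighborhoods of the spheres, and let $\mathcal W'\supset\mathcal W_0$ be the result of surgery on them. Both are simply-connected. The map
$$H_3(\mathcal W,V^i)\to H_3(\mathcal W,\mathcal W_0)=\Z^s$$
is given by intersection with the $e_j$. So it is onto, and its kernel is spanned by the $e_j$. Thus $H_j(\mathcal W_0,V^i)=0$ for $j\leq2$, and $H_3(\mathcal W_0,V^i)$ is spanned by parallel copies of the spheres, which bound in $\mathcal W'$. It follows that $H_j(\mathcal W',V^i)=0$ for $j\leq3$ and $i=1,2$, and by duality for all $j$. By the relative $h$-cobordism theorem, $\overline\Phi$ extends to a diffeomorphism $V^1\to V^2$. This diffeomorphism induces $\overline\eta$, because the inclusions of $\mathcal W_0$ in $\mathcal W$ and in $\mathcal W'$ are isomorphisms on $H_2$.

Since $\overline\eta$ preserves the Euler class, the diffeomorphism lifts to an equivariant diffeomorphism between the complements of the tubular neighborhoods. On the boundary, the lift differs from $\Phi$ by a map $\partial V^1\to S^1$. As $H^1(\partial V^1)=H^1(F^1)$, this map is homotopic to the pullback of a map $u\colon F^1\to S^1$. We absorb the homotopy in a collar and multiply $\Phi$ by $u$. The two maps now fit together to an equivariant diffeomorphism $M^1\to M^2$. It induces $\eta$ in degree two, by Lemma \ref{lem:neighborhoods} and the injectivity of the restriction to the fixed point set.
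\end{proof}

\appendix
\section{Embedding groups in quotients of the modular group}\label{app:embedding}

The following lemma is a form of the classical fact that every countable group embeds in a quotient of $\Z/2*\Z/3$. The proof is the small cancellation argument of \cite[Chapter V, Section 10]{LS77}. We include it because we need words that do not depend on the group.

\begin{lemma}\label{lem:embedding}
For $i\geq1$ let
$$x_i=\prod_{e=100i+1}^{100i+100}(ab)^e\,ab^{-1}\in\F.$$
For every group $L=\langle y_1,\dots,y_\ell\mid\mathcal R\rangle$, the assignment $y_i\mapsto x_i$ embeds $L$ in
$$\F/\ncl{a^2,\ b^3,\ R(x)\text{ for }R\in\mathcal R}.$$
\end{lemma}

\begin{proof}
The target is the quotient of the free product $L*\langle a\mid a^2\rangle*\langle b\mid b^3\rangle$ by the relators $y_i^{-1}x_i$. By \cite[Chapter V, Corollary 9.4]{LS77}, the factors of a free product embed in its quotient by a symmetrized set of relators that satisfies $C'(1/6)$. We check this condition.

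The letters $b^{-1}$ cut the cyclic word $y_i^{-1}x_i$ into the blocks $(ab)^ea$, one of which may also contain the letter $y_i^{-1}$. Each exponent $e$ is larger than $100$ and occurs only once among all the relators. In the inverse of a relator there is at most one letter $b$ between consecutive letters $b^{-1}$. So a subword of $y_i^{-1}x_i$ that contains two letters $b^{-1}$ determines both the relator and its position in it.

Hence a piece of this relator, with its first and last letters removed, contains at most one letter $b^{-1}$. The piece then has length at most $400i+406$, whereas the relator has length more than $20000i$. The same bound holds for the inverse relators, with the roles of $b$ and $b^{-1}$ exchanged.
\end{proof}

\begin{thebibliography}{KW25b}

\bibitem[Ba65]{Ba65} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) \textbf{82} (1965), 365--385.

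\bibitem[De88]{De88} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem[Ev11]{Ev11} J. D. Evans, \emph{Symplectic mapping class groups of some Stein and rational surfaces}, J. Symplectic Geom. \textbf{9} (2011), 45--82.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Go11]{Go11} E. Gonz\'alez, \emph{Classifying semi-free Hamiltonian $S^1$-manifolds}, Int. Math. Res. Not. (2011), no. 2, 387--418.

\bibitem[HKT24]{HKT24} T. S. Holm, L. Kessler and S. Tolman, \emph{Equivariant cohomological rigidity for four-dimensional Hamiltonian $S^1$-manifolds}, arXiv:2412.14310.

\bibitem[Ka99]{Ka99} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no. 672.

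\bibitem[KT01]{KT01} Y. Karshon and S. Tolman, \emph{Centered complexity one Hamiltonian torus actions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4831--4861.

\bibitem[KW25a]{KW25a} L. Kessler and N. Wardenski, \emph{On isomorphisms of semi-free Hamiltonian $S^1$-manifolds and fixed point data}, arXiv preprint, May 2025.

\bibitem[KW25b]{KW25b} L. Kessler and N. Wardenski, \emph{On the equivariant cohomological rigidity of semi-free Hamiltonian circle actions}, arXiv:2509.04890.

\bibitem[Ki84]{Ki84} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kr99]{Kr99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

\bibitem[Li03]{Li03} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3579--3582.

\bibitem[LLW22]{LLW22} J. Li, T.-J. Li and W. Wu, \emph{Symplectic Torelli groups of rational surfaces}, arXiv:2212.01873.

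\bibitem[LT05]{LT05} E. Liberman and M. Teicher, \emph{The Hurwitz equivalence problem is undecidable}, arXiv:math/0511153.

\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mc90]{Mc90} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[MS12]{MS12} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[Mi58]{Mi58} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem[Pi08]{Pi08} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008), 431--455.

\bibitem[Se08]{Se08} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

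\bibitem[Te93]{Te93} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

\bibitem[TW99]{TW99} S. Tolman and J. Weitsman, \emph{On the cohomology rings of Hamiltonian $T$-spaces}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 196, 1999, 251--258.

\bibitem[Vo02]{Vo02} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
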